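\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\IDS}{\mathrm{IDS}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Exact bulk edge correspondence and its range]{Exact Bulk Edge Correspondence and the range of its invariants for one dimensional aperiodic tight binding operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

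\begin{abstract}
Kellendonk and Scaglione related the gap labels $N+n_1\theta+n_2\kappa$ of the 2-cut Kohmoto model to spectral flows. Their correspondence holds modulo an integer, and for $n_2\neq0$ it requires an auxiliary second layer. We prove an exact correspondence for every gap and any finite number of cuts, in which all coefficients are spectral flows of the given system. We then consider their question of which labels occur. For every irrational $\theta$, every positive coupling and generic $\kappa$, these are precisely the pairs $(n_1,n_2)\in\Z\times\{0,1\}$. Genericity cannot be dropped: at every coupling there is a dense set of pairs $(\theta,\kappa)$, with $1,\theta,\kappa$ rationally independent, for which a label with $n_2=1$ is missing.
\end{abstract}
\maketitle

\section{Introduction}
The integrated density of states (IDS) of an aperiodic chain is topologically quantized in the gaps of its spectrum. A bulk edge correspondence (BEC) identifies the resulting integers with numbers of eigenvalues which cross the gap when a parameter is varied. Two questions come with such a correspondence. Does it recover all the integers? Which values do they take for a given Hamiltonian? We study both for chains obtained by cutting a circle rotation.

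Our main model is the generalised Kohmoto Hamiltonian on $\ell^2(\Z)$,
\begin{equation}\label{model}
H_x\psi(n)=\psi(n+1)+\psi(n-1)+\lambda\big(1-2\chi_{[0,\kappa)}(x+n\theta)\big)\psi(n),
\end{equation}
with phase $x\in\R/\Z$, parameters $\theta,\kappa\in(0,1)$ and coupling $\lambda>0$. A negative coupling amounts to replacing $\kappa$ by $1-\kappa$. Put $\Gamma=\Z+\theta\Z$. As in \cite{KS}, we speak of a 1-cut model if $\kappa\in\Gamma$ and of a 2-cut model otherwise. By Bellissard's gap labelling theorem \cite{Be}, in a gap
\begin{equation}\label{label}
\IDS=N+n_1\theta+n_2\kappa,\qquad N,n_1,n_2\in\Z .
\end{equation}

Building on \cite{KP}, Kellendonk and Scaglione \cite[Props.~5.1--5.3]{KS} interpreted these integers by augmentation, that is, by interpolating the jumps of the potential. They found that $n_2$ is a spectral flow of bulk states and equals $0$ (primary gaps) or $1$ (secondary gaps). In a primary gap $n_1$ is a spectral flow of edge states. In a secondary gap they obtain $n_1$ as the edge invariant of a stacked system, and to read it as a spectral flow one needs a coupling of the layers which reopens the gap. The integer $N$ is not seen by this correspondence, and for $\theta=p/q$ the integer $n_1$ is defined only modulo $q$.

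Our first result, Theorem~\ref{BEC} with Proposition~\ref{rational}, removes these restrictions. Let $\hat H_{x,t}$, $t\in[0,1]$, be the half-line operator interpolated across the jump at the phase $x$. Then in \emph{every} gap, and for every density $\varphi$ compactly supported in it,
\begin{equation}\label{introwork}
n_1=\sum_{n\in\Z}\int_0^1\Tr\Big(\varphi(\hat H_{n\theta,t})\partial_t\hat H_{n\theta,t}+\varphi(\hat H_{\kappa+n\theta,t})\partial_t\hat H_{\kappa+n\theta,t}\Big)\,dt .
\end{equation}
In a secondary gap each of the two orbits alone gives a divergent series, but the divergences cancel site by site. The integer $N$ is a spectral flow too: it arises when one moves the edge by one site and then moves the phase back. For irrational $\theta$ the theorem covers any finite number of cuts, matrix valued Hamiltonians of finite range and arbitrary local boundary conditions, and the flows form a complete invariant of the topological phase.

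The larger part of this work concerns the range of the correspondence. It is asked in \cite{KS} whether a given pair $(n_1,n_2)$ labels a gap of \eqref{model}. For $\kappa=\theta$ all labels occur, by the theorem of Band, Beckus and Loewy \cite{BBL}. It is natural to guess that for the 2-cut model the only constraint is $n_2\in\{0,1\}$. We show that this is true generically and false in general.
\begin{itemize}
\item For every irrational $\theta$ and every $\lambda>0$ there is a dense $G_\delta$ set of $\kappa$ for which all labels in $\Z\times\{0,1\}$ occur (Theorem~\ref{generic}).
\item For every $\lambda>0$ there is a dense set of $(\theta,\kappa)$, with $1,\theta,\kappa$ rationally independent, for which a label $(n_1,1)$ does not occur (Theorem~\ref{missing}).
\end{itemize}
Example~\ref{explicit} exhibits a missing label for explicit parameters.

That $\kappa$ enters some label at large coupling goes back to Bellissard and Scoppola \cite{BS}. Avila, Bochi and Damanik \cite{ABD} open all gaps by a generic perturbation of the sampling function. This does not apply here, as only the number $\kappa$ is varied. Rank one perturbations at a jump have been used to produce gaps for strictly monotone potentials in \cite{KPS,JS}. Missing labels are known for other systems, such as full shifts \cite{DEF} and decorated graphs \cite{BSo}.

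Our method is to split the single cut of a nearby 1-cut model. Close to a gap edge of that model, exactly one of the two ways of splitting creates a bulk spectral flow, and so the correspondence itself produces the secondary gap. The missing labels come from points at which the transfer matrices of a 1-cut model commute.

\section{Hulls, edges and spectral flow}

\subsection{Pattern equivariant operators}
Let $\theta\in(0,1)$ be irrational and let $0=\kappa_0<\dots<\kappa_{\ell-1}<1$ be pairwise incongruent modulo $\Gamma$. The hull $\Xi$ is the circle $\R/\Z$ in which every cut point
$$x_{j,n}=\kappa_j-n\theta,\qquad 0\le j<\ell,\ n\in\Z,$$
is doubled into a left copy $x_{j,n}^-$ and a right copy $x_{j,n}^+$. Rotation by $\theta$ is uniquely ergodic on $\Xi$, and the invariant measure $\mu$ is given by length.

We consider self-adjoint operators on $\ell^2(\Z,\C^r)$ with matrix elements $H_\xi(n,n+i)=h_i(\xi+n\theta)$, where the $h_i:\Xi\to M_r(\C)$ are locally constant and only finitely many are non-zero. The half-line operator $\hat H_\xi$ is the restriction of $H_\xi$ to $\N=\{0,1,\dots\}$, plus a finite self-adjoint matrix at the edge which is locally constant in $\xi$. The passage from $x_{j,n}^-$ to $x_{j,n}^+$, called a flip, changes matrix elements only within a bounded distance of the site $n$.

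Fix a gap $\Delta$ of the family $H_\xi$, and let $\hat\sigma$ be the closure of $\bigcup_\xi\operatorname{spec}\hat H_\xi$.

\subsection{Spectral flow}
Let $A,B$ be bounded self-adjoint operators with $A-B$ of finite rank, and let $E$ be outside their spectra. Writing $P_E$ for the spectral projection below $E$, set
$$\SF_E(A,B)=\Tr\big(P_E(A)-P_E(B)\big).$$
This is an integer, bounded in modulus by the rank of $A-B$. It is the net number of eigenvalues which cross $E$ upwards along any continuous path of compact perturbations from $A$ to $B$ \cite{ASS,Ph}. In particular, it does not depend on a choice of augmentation. Let $A_t=(1-t)A+tB$ and let $\varphi$ be continuous with compact support in a gap of the essential spectrum. First order perturbation theory for the eigenvalues gives
\begin{equation}\label{HF}
\int_0^1\Tr\big(\varphi(A_t)\partial_tA_t\big)\,dt=\int\varphi(E)\,\SF_E(A,B)\,dE .
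\end{equation}

For $E\in\Delta\setminus\hat\sigma$ we use three flows:
$$m_j=\SF_E(H_{\kappa_j^-},H_{\kappa_j^+}),\qquad e(x)=\SF_E(\hat H_{x^-},\hat H_{x^+}),\qquad g(\xi)=\SF_E\big(\hat H_\xi,(E+1)\oplus\hat H_{\xi+\theta}\big).$$
In the last one, $E+1$ acts on the site $0$ and $\hat H_{\xi+\theta}$ is placed on the sites $n\ge1$. Thus $m_j$ belongs to a flip in the bulk, $e(x)$ to a flip on the half line, and $g$ to a move of the edge by one site. We abbreviate $P_\xi=P_E(H_\xi)$ and $\hat P_\xi=P_E(\hat H_\xi)$.

The first part of the next lemma quantifies the observation of \cite{KP} that the edge spectrum has measure zero.

\begin{lemma}\label{local}
For each compact interval $\Delta'\subset\Delta$ there are $C,\nu>0$ with the following properties.
\begin{enumerate}
\item For every $L\geq1$, the set $\hat\sigma\cap\Delta'$ is covered by $CL^2$ intervals of length $Ce^{-\nu L}$.
\item Let $E\in\Delta'$ and $d=\min\{1,\operatorname{dist}(E,\hat\sigma)\}>0$. Then for $n\ge0$
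$$\|\hat P_\xi(n,n)-P_\xi(n,n)\|\le Cd^{-1}e^{-\nu n},\qquad |e(x_{j,n})-m_j|\le Cd^{-2}e^{-\nu n}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ be the inclusion of the half line and $\partial=H_\xi\iota-\iota\hat H_\xi$, a finite matrix near the edge. Let $z$ lie on a circle which meets $\R$ at $E\in\Delta'$ and at a fixed point below all spectra. By the Combes--Thomas estimate, $G=(H_\xi-z)^{-1}$ satisfies $\|G(i,i')\|\le Ce^{-\nu|i-i'|}$, uniformly in $\xi$, $E$ and $z$.

An eigenvector of $\hat H_\xi$ with eigenvalue $E$ satisfies $\iota\psi=(H_\xi-E)^{-1}\partial\psi$, so it decays at rate $\nu$. Hence $E$ is within $Ce^{-\nu L}$ of an eigenvalue of the restriction of $\hat H_\xi$ to $[0,L)$. There are $O(L)$ such restrictions, each with $rL$ eigenvalues. Applied to a slightly larger interval, this gives (1).

For $\hat G=(\hat H_\xi-z)^{-1}$ we have $\|\hat G\|\le C/d$ and
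$$\hat G-\iota^*G\iota=\iota^*G\partial\hat G=\hat G\partial^*G\iota .$$
Inserting one identity into the other yields $\|\hat G(i,i')-G(i,i')\|\le Cd^{-1}e^{-\nu(i+i')}$. Integration over the circle gives the first estimate of (2).

By covariance, $m_j=\Tr(P_{x^-}-P_{x^+})$ for $x=x_{j,n}$. Compare this trace with the one defining $e(x)$, site by site. At sites $i\ge n/2$ use the first estimate. At sites $i<n/2$ the resolvent identity for the flip bounds the diagonal entries of both $P_{x^-}-P_{x^+}$ and $\hat P_{x^-}-\hat P_{x^+}$ by $Cd^{-2}e^{-\nu(n-i)}$. Summing and decreasing $\nu$ gives the second estimate.
\end{proof}

\section{Bulk edge correspondence in an arbitrary gap}

\subsection{Irrational angles}
A flip far from the edge carries the bulk flow $m_j$. The part of the flow which is due to the edge is therefore
$$\varepsilon(x_{j,n})=\begin{cases}e(x_{j,n})-m_j& n\ge0,\\ e(x_{j,n})&n<0.\end{cases}$$
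This is an integer. It vanishes for large $n$ by Lemma~\ref{local}, and for large $-n$ because the flip then misses the half line. So $\varepsilon$ has finite support.

\begin{theorem}[Exact BEC]\label{BEC}
Let $E\in\Delta$ lie outside the null set $\hat\sigma\cap\Delta$.
\begin{enumerate}
\item We have $\sum_jm_j=0$ and
$$\IDS(E)=\int_\Xi g\,d\mu=N+n_1\theta+\sum_{j=1}^{\ell-1}m_j\kappa_j,$$
where
\begin{equation}\label{flows}
n_1=\sum_{n\in\Z}\Big(\sum_{j}e(x_{j,n})\Big),\qquad N=g(0^-)-\sum_{x\in[0,\theta)}\varepsilon(x).
\end{equation}
Only finitely many $n$ contribute, and $N,n_1,m_j$ do not depend on $E$.
\item Let $\hat H_{x,t}=(1-t)\hat H_{x^-}+t\hat H_{x^+}$. For continuous $\varphi$ with compact support in $\Delta$ and integral $1$,
$$n_1=\sum_{n\in\Z}\Big(\sum_j\int_0^1\Tr\big(\varphi(\hat H_{x_{j,n},t})\partial_t\hat H_{x_{j,n},t}\big)\,dt\Big),$$
and the series in $n$ converges exponentially fast.
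\item The vector $(N,n_1,m_1,\dots,m_{\ell-1})$ depends only on the class of the Fermi projection. It defines an isomorphism $K_0(C(\Xi)\rtimes\Z)\to\Z^{\ell+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{local} the boundary charge
$$Q(\xi)=\sum_{n\ge0}\tr\big(\hat P_\xi(n,n)-P_\xi(n,n)\big)$$
is a uniformly convergent series of continuous functions. Computing the trace which defines $g$ along the diagonal, we find
$$g(\xi)=\tr P_\xi(0,0)+Q(\xi)-Q(\xi+\theta).$$
Hence $\int g\,d\mu=\IDS(E)$. Moreover $g$ is continuous and integer valued, so it is a step function with finitely many jumps, all at cut points. By additivity of $\SF_E$ these jumps are
$$g(x^+)-g(x^-)=e(x+\theta)-e(x)=\varepsilon(x+\theta)-\varepsilon(x)-\sum_jm_j\delta_{x,\kappa_j}.$$
They add up to zero, so $\sum_jm_j=0$. Consequently the first sum in \eqref{flows} is finite and equals $\sum_x\varepsilon(x)$. Comparing jumps, we obtain
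$$g=\mathrm{const}+\sum_x\varepsilon(x)\chi_{[x-\theta,x)}+\sum_{j\geq1}m_j\chi_{[0,\kappa_j)} .$$
Evaluation at $0^-$ shows that the constant is $N$, and integration gives the formula.

If $E$ is replaced by $E'\in\Delta\setminus\hat\sigma$, then the $m_j$ do not change and $Q$ changes by a continuous integer valued function $f$. Thus $e(x)$ changes by $f(x^-)-f(x^+)$, and these numbers add up to zero. So $n_1$, and with it $N$, is unchanged.

(2) As a function of $E\in\operatorname{supp}\varphi$, the integer $\sum_je(x_{j,n})$ is bounded uniformly in $n$. For $n\geq0$ it vanishes unless $d\le Ce^{-\nu n/2}$. By Lemma~\ref{local}(1) this confines $E$ to a set of exponentially small measure. We may therefore integrate \eqref{flows} against $\varphi$ term by term and apply \eqref{HF}.

(3) The representations of $C(\Xi)\rtimes\Z$ at $\kappa_j^-$ and $\kappa_j^+$ differ by compact operators. Hence $m_j$, being the index of a pair of projections, defines a homomorphism on $K_0$. So does the IDS. Since $\theta$ is irrational, (1) shows that $N$ and $n_1$ do as well. By the Pimsner--Voiculescu sequence, $K_0$ is the group of coinvariants of $C(\Xi,\Z)$ \cite{Be}. It is generated by $1$, $\chi_{[0,\theta)}$ and the $\chi_{[0,\kappa_j)}$, $j\ge1$. These generators are mapped to the standard basis of $\Z^{\ell+1}$.
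\end{proof}

The identity $\IDS=\int g\,d\mu$ is a version of the classical rotation number formula \cite{DS,KZ}, and boundary charges were used for periodic chains in \cite{Pl}. The additional step here is the computation of the jumps of $g$.

For the 2-cut model \eqref{model}, part (2) is \eqref{introwork}. The flip at $\kappa$ is a positive perturbation of rank one, so $n_2=m_1\in\{0,1\}$, in agreement with \cite{KS}.

\subsection{Rational angles and the $q$-ambiguity}
Let $\theta=p/q$ and consider a Schr\"odinger operator whose potential is sampled from a step function with jumps exactly at the $\kappa_j$, still pairwise incongruent modulo $\Gamma$. The IDS is now averaged over the phase. Crossing a cut changes infinitely many sites, and we perform these changes one at a time.

To do so, note that for each $L$ the cyclic order of the points $\kappa_j-n(\theta+\eta)$, $|n|\le L$, is the same for all small $\eta>0$. We order the symbols $x_{j,n}$ in this way. Let $\Xi$ be the projective limit of the resulting finite sets of arcs, and $\mu$ the limit of their lengths as $\eta\downarrow0$.

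\begin{prop}[Exact BEC, $\theta$ rational]\label{rational}
With this hull, parts (1) and (2) of Theorem~\ref{BEC} hold in every gap of the joint spectrum of the periodic operators.
\end{prop}
\begin{proof}
The proofs used only the cyclic order, the invariant measure, and the fact that $\Delta$ is a gap of all $H_\xi$. We must check this last fact. Apart from the periodic operators, which carry $\mu$, the hull contains only junctions of two periodic half lines whose periods differ at one site. Let the periods begin at that site. Their transfer matrices are then $M$ on the left and $MU$ on the right, with $U\neq1$ unipotent. An eigenvalue in $\Delta$ would give an expanding eigenvector of $M$ which is a contracting eigenvector of $MU$. It would be an eigenvector of $U$, hence fixed by $U$, which is absurd.
\end{proof}

\section{Transfer matrices of the Kohmoto model}
From now on we consider \eqref{model} with fixed $\lambda>0$. A \emph{label} is a triple $\n=(N,n_1,n_2)\in\Z^2\times\{0,1\}$, and its value is $\gamma_\n(\theta,\kappa)=N+n_1\theta+n_2\kappa$. For irrational $\theta$ and $\kappa\notin\Gamma$, distinct labels have distinct values. We then say that $\n$ \emph{occurs} if $\gamma_\n$ is the IDS in a gap.

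\subsection{Rotation numbers}
We code the potential $\lambda(1-2\omega(n))$ by $\omega\in\{0,1\}^\Z$. The transfer matrices, acting on $(\psi(n),\psi(n-1))^t$, are
$$M_0=\begin{pmatrix}E-\lambda&-1\\1&0\end{pmatrix},\qquad M_1=M_0U,\qquad U=\begin{pmatrix}1&0\\-2\lambda&1\end{pmatrix}.$$
For a word $w=w_0\cdots w_{q-1}$ put $M(w)=M_{w_{q-1}}\cdots M_{w_0}$, and let $|w|_1$ be the number of its ones.

Parametrize lines in $\R^2$ by $t\in\R/\Z$ through $\psi(n)/\psi(n-1)=\tan\pi t$. The basis vector $e_2$ corresponds to $t=0$. The universal cover $\mathcal G$ of $PSL_2(\R)$ acts on $\R$ and is partially ordered by pointwise comparison. Let $T\in\mathcal G$ be translation by $1$, and let $\rot$ denote the translation number. Lift $M_a$ to $F_a\in\mathcal G$ with $F_a(0)=\frac12$, and $M(w)$ to the corresponding product $F_w$. We also write $U$ for the lift of $U$ which fixes $0$, so that $F_1=F_0U$. The map $F_w$ increases with $E$, strictly if $w$ has at least two letters.

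We use the following standard facts \cite{DS,Jo,DF}.
\begin{itemize}
\item[(F1)] The IDS is the mean displacement per site of the products $F_w$. It is continuous and non-decreasing in $E$. For irrational $\theta$ the gaps are its open intervals of constancy. By rank one interlacing,
$$0\le\IDS(E;\theta,\kappa')-\IDS(E;\theta,\kappa)\le\kappa'-\kappa\qquad(\kappa\le\kappa').$$
\item[(F2)] Let $\Omega$ be a subshift. An energy $E$ lies outside the spectra of all $H_\omega$, $\omega\in\Omega$, if and only if the transfer matrices are uniformly hyperbolic. For large $L$ the same then holds for the subshift $\Omega_L$ of all sequences whose words of length $L$ appear in $\Omega$. The lines $u^E(\omega)\ne s^E(\omega)$ of initial values $(\psi(0),\psi(-1))$ of the solutions decaying at $-\infty$ and $+\infty$ are continuous in $(E,\omega)$. The first increases strictly with $E$ and the second decreases strictly.
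\end{itemize}

\begin{lemma}\label{stable}
Let $\theta$ be irrational, $\kappa\notin\Gamma$, and let $E$ be in a gap with label $\n$. Then $\IDS(E;\theta',\kappa')=\gamma_\n(\theta',\kappa')$ for all $(\theta',\kappa')$ near $(\theta,\kappa)$.
\end{lemma}
\begin{proof}
Any finite set of cut points keeps its cyclic order under small changes of the parameters. So the perturbed sequences lie in $\Omega_L$. Lift $u^E$ to a continuous real function on the totally disconnected space $\Omega_L$. The integer $F_{\omega(0)}(u^E(\omega))-u^E(\omega(\cdot+1))$ depends on finitely many letters, and its mean is the IDS. Hence the IDS is a fixed integer combination of lengths of arcs between cut points, that is, an affine function of $(\theta',\kappa')$ with integer coefficients. By (F1) the coefficient of $\kappa'$ is $0$ or $1$. The coefficients thus form a label, which must be $\n$.
\end{proof}

\subsection{1-cut models}\label{onecut}
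Let $\kappa=\{k\theta\}$ with $k\ge1$. At the phase $0$ the two sites $0$ and $k$ lie on a cut. Let $\omega^{ab}$ be the sequence with letters $a$ at $0$, $b$ at $k$, and $\chi_{(0,\kappa)}(n\theta)$ elsewhere. The phases $0^-$ and $0^+$ give $\omega^{01}$ and $\omega^{10}$. The reflection $n\mapsto k-n$ exchanges $\omega^{ab}$ and $\omega^{ba}$. In particular the word $Y$ on the sites $1,\dots,k-1$ is a palindrome. Let $D(E)=M(Y)_{11}$, which is the characteristic polynomial of the restriction to these sites.

Call a pair $p/q<\theta<p'/q'$ \emph{admissible} if $p'q-pq'=1$ and $q+q'>k$. Put
$$\delta=q\theta-p,\qquad\delta'=p'-q'\theta,\qquad\text{so that}\quad q\delta'+q'\delta=1 .$$
As in the three distance theorem, the circle is partitioned into a tower of height $q$ over $[-\delta',0)$ and a tower of height $q'$ over $[0,\delta)$. The return map to $[-\delta',\delta)$ adds $\delta$ on the first base and subtracts $\delta'$ on the second. The endpoints of the floors are the $n\theta$, $0\le n<q+q'$, and they include $\kappa$. So each tower reads a single word, namely
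$$w=\omega^{01}|_{[0,q)},\qquad w'=\omega^{10}|_{[0,q')} .$$
These words are the same for all $\theta\in(p/q,p'/q')$, rational or not, because the endpoints never collide there. Every sequence of the hull is a concatenation of $w$ and $w'$, which appear $\delta'$ and $\delta$ times per site. Following $0^-$ and $0^+$ through two returns gives
\begin{equation}\label{words}
ww'=0Y1Y',\qquad w'w=1Y0Y'
\end{equation}
for some word $Y'$. A \emph{Farey step} replaces one of the two fractions by their mediant, and $(w,w')$ by $(ww',w')$ or $(w,w'w)$. For irrational $\theta$ both kinds of step occur infinitely often.

The next formula is the analogue of the invariant of the Sturmian trace map \cite{BIST}.

\begin{lemma}\label{comm}
The commutator of $M(w)$ and $M(w')$ has trace $2+4\lambda^2D^2$. If $D(E)=0$, then $M(w)$ and $M(w')$ commute, and $M(0Y)$, $M(1Y)$ are, up to sign, lower triangular and unipotent.
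\end{lemma}
\begin{proof}
Let $K=M(0Y)$, so that $M(1Y)=KU$ and $K_{12}=-D$. By \eqref{words}, $M(ww')^{-1}M(w'w)=K^{-1}U^{-1}KU$. Its trace is $2+4\lambda^2K_{12}^2$. If $D=0$, the solution vanishing at $0$ also vanishes at $k$. It is even or odd under the reflection, so $Ke_2=\pm e_2$. Thus $K$ has the stated form and commutes with $U$.
\end{proof}

Given a label $\n$, we normalize the lifts of the tower words as
$$A=T^{-(Nq+n_1p+n_2|w|_1)}F_w,\qquad B=T^{-(Nq'+n_1p'+n_2|w'|_1)}F_{w'} .$$
A Farey step replaces $(A,B)$ by $(BA,B)$ or $(A,AB)$. Since $p\delta'+p'\delta=\theta$ and $|w|_1\delta'+|w'|_1\delta=\kappa$, the mean displacement per site of the products of $A$ and $B$ along the hull is $\IDS-\gamma_\n$.

\subsection{Degenerate energies}
\begin{definition}
An energy is \emph{degenerate} for $(\theta,k,\n)$ if, for some admissible pair and some $X\in\mathfrak{sl}_2(\R)$,
$$A=\exp(\delta X),\qquad B=\exp(-\delta'X)\qquad\text{in }\mathcal G.$$
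\end{definition}
This form is preserved by Farey steps, with the same $X$.

\begin{lemma}\label{average}
Let $\theta$ be irrational and $E_0$ degenerate. There are $\rho>0$ and an elliptic one-parameter group $R_t\in\mathcal G$ with $\rot R_t=t$ such that:
\begin{enumerate}
\item for tower words of lengths $q_i\to\infty$ and numbers $\eta_i$ with $\rho q_i\eta_i\to t$, the normalized lifts at the energies $E_0+\eta_i$ converge to $R_t$;
\item $\IDS(E_0+\eta)=\gamma_\n+\rho\eta+o(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z(x)=\exp(xX)$ on the base $[-\delta',\delta)$ and transport $Z$ up the towers at the energy $E_0$. This gives a continuous map $Z:\Xi\to\mathcal G$. The one-step lift at $\xi$ is $T^{f(\xi)}Z(\xi+\theta)Z(\xi)^{-1}$, where $f$ equals the normalizing integers on the top floors and vanishes elsewhere.

Raising the energy by $\eta$ multiplies a one-step matrix from the left by $\exp(\eta e_1e_2^t)$. So the lift becomes
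$$T^{f(\xi)}Z(\xi+\theta)\exp\big(\eta\Phi(\xi+\theta)\big)Z(\xi)^{-1},\qquad\Phi=Z^{-1}e_1e_2^tZ .$$
As vector fields on the circle, $\Phi(\xi)$ and $\Phi(\xi+\theta)$ are non-negative. They vanish only at the distinct lines $Z(\xi)^{-1}e_1$ and $Z(\xi)^{-1}e_2$, respectively. Hence $\bar\Phi=\int\Phi\,d\mu$ is strictly positive, and $\exp(t\bar\Phi)=R_{\rho t}$ defines $\rho$ and $R$.

Suppose that $\eta\to0$ and $n\eta$ stays bounded. Then a product of $n$ consecutive factors $\exp(\eta\Phi)$ equals $\exp(n\eta\bar\Phi)+o(1)$, uniformly in $\xi$. To see this, group the factors into blocks of a fixed large length and use unique ergodicity. This proves (1), because $Z\to\id$ on the shrinking bases. For (2), fix a large $t$ and take $n=\lfloor t/|\eta|\rfloor$. For small $\eta$, each product of $n$ factors moves every point by $\rho n\eta$, up to an error of at most $2$. So the error in (2) is $O(|\eta|/t)$, and $t$ is arbitrary.
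\end{proof}

\section{Opening of the gaps}
In this section $\theta$ is irrational and the label $\n$ is fixed. We consider only those $k\geq1$ for which $\gamma_\n(\theta,\{k\theta\})\in(0,1)$. Call such a $k$ \emph{open} if the 1-cut model with $\kappa=\{k\theta\}$ has a gap with this IDS, and \emph{closed} otherwise.

\subsection{Gaps of the 1-cut models}
\begin{lemma}\label{closed}
Let $k$ be closed, and let $E_0$ be the unique energy with $\IDS=\gamma_\n$. Then $D(E_0)=0$ and $E_0$ is degenerate.
\end{lemma}
\begin{proof}
Suppose that $A(t)>t$ and $B(t)>t$ for some $t$. This persists at slightly lower energies, where it implies $\IDS\ge\gamma_\n$. That contradicts the uniqueness of $E_0$. The same applies to the reverse inequalities. Hence, for every admissible pair,
\begin{equation}\label{sign}
(A(t)-t)(B(t)-t)\le0\qquad\text{for all }t\in\R .
\end{equation}

Assume $D(E_0)\ne0$. By Lemma~\ref{comm}, $A$ and $B$ have no common fixed point, so \eqref{sign} shows that $A(t)\neq B(t)$ for all $t$. By symmetry we may suppose $A>B$, and then $A\ge\id\ge B$. Since $BA\ge B$ and $A\ge AB$, the same alternative holds for all later pairs $(A_i,B_i)$. Put $C_i=B_i^{-1}\ge\id$. A Farey step leaves one of $A_i,C_i$ unchanged and writes the other as $C_{i+1}A_{i+1}$. Thus both sequences decrease. Moreover, for given $n$ and large $i$, the element $A_0$ is a word in $A_i,C_i$ containing each letter at least $n$ times. So $A_i^n,C_i^n\le A_0$, and the translation numbers of $A_i$ and $C_i$ tend to zero.

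It follows that, for large $i$, their displacements lie in a fixed interval $[0,c]$ with $c<1$. The elements of $\mathcal G$ with this property form a compact set, because an element of large norm stretches some very short interval to length almost $1$. Hence $A_i$ and $C_i$ converge in $\mathcal G$. Both kinds of step occur infinitely often, so the limits satisfy $A_\infty=C_\infty A_\infty=C_\infty$, and both are the identity. The trace of the commutator then tends to $2$, contradicting Lemma~\ref{comm}.

Thus $D(E_0)=0$, and $M(w)$, $M(w')$ lie in a one-parameter subgroup of $PSL_2(\R)$. Write $A=T^a\exp(\alpha X)$ and $B=T^b\exp(\beta X)$ with $X\neq0$. If $X$ is elliptic, we can take $a=b=0$. Otherwise $\delta'a+\delta b=\IDS-\gamma_\n=0$, and again $a=b=0$. Along the Farey steps $\alpha=l(q,p)$ and $\beta=l(q',p')$ for a fixed linear form $l$. By \eqref{sign} we always have $\alpha\beta\le0$, so $l(1,\theta)=0$. Hence $l(q,p)$ is a multiple of $q\theta-p$, which means that $E_0$ is degenerate.
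\end{proof}

\begin{prop}\label{dense}
The points $\{k\theta\}$ with $k$ open are dense in $\{\kappa\in(0,1):0<\gamma_\n(\theta,\kappa)<1\}$.
\end{prop}
\begin{proof}
It suffices to approximate $\kappa=\{k\theta\}$ with $k$ closed. Let $E_0$ be as above, let $p_j/q_j$ be the convergents of $\theta$, and put $\delta_j=q_j\theta-p_j$. As $q_{j+2}\ge2q_j$, infinitely many $j$ satisfy $q_j\le q_{j+1}/\sqrt2$. Restrict to such $j$, with a fixed sign $\pm$ of $\delta_j$. For large $j$ the window of $k+q_j$ has length $\kappa+\delta_j$. Suppose that infinitely many of these $k+q_j$ are closed, at energies $E_j$.

By (F1) and $n_2\in\{0,1\}$,
$$|\IDS(E_j;\theta,\kappa)-\gamma_\n(\theta,\kappa)|\le|\delta_j|<1/q_{j+1}.$$
So $E_j\to E_0$. By Lemma~\ref{average}(2), along a subsequence,
$$\rho q_{j+1}(E_j-E_0)\to t\in[-1,1],\qquad\rho q_j(E_j-E_0)\to t',\quad|t'|<1 .$$

For large $j$ the convergents of index $j$ and $j+1$ form an admissible pair for both $k$ and $k+q_j$. The two windows differ by the $k$-th floor of the taller tower. So the short word is the same for both, and the long word changes only at the site $k$. This change multiplies its lift from the right by $F_{aY}^{-1}U^{\pm1}F_{aY}$, where $a$ is its first letter. As $D(E_0)=0$, this factor tends to $U^{\pm1}$. By Lemma~\ref{average}(1) for $k$, and Lemma~\ref{closed} for $k+q_j$, there are therefore $X_j$ with
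$$\exp(\delta_jX_j)\to R_{t'},\qquad\exp(\delta_{j+1}X_j)\to R_t\,(T^{-n_2}U)^{\pm1}.$$

The exponential map is a diffeomorphism from $\{X:|\rot\exp X|<1\}$ onto an open subset of $\mathcal G$. Hence $\delta_jX_j$ converges to a multiple of the generator of $R$. Since $|\delta_{j+1}|<|\delta_j|$, the second limit belongs to the group $R$ as well. As $T=R_1$, so does the parabolic element $U$. This is a contradiction.
\end{proof}

\subsection{Splitting the cut}
Let $(E_-,E_+)$ be a bounded gap of the 1-cut model. The four sequences $\omega^{ab}$ have the same left half, hence the same line $u^E$. Represent it by a unit vector $(\psi_0,\psi_{-1})$, continuous in $E$. By monotonicity this vector extends continuously to $E_+$. By reflection, the solution decaying at $+\infty$ takes the values $\psi_0,\psi_{-1}$ at the sites $k,k+1$. The Wronskian of the two solutions for $\omega^{ab}$ is therefore
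$$W_{ab}=(r_b,\,-\psi_0)\,M(Y)\begin{pmatrix}r_a\\\psi_0\end{pmatrix},\qquad r_a=\big(E-\lambda(1-2a)\big)\psi_0-\psi_{-1}.$$
Reflection gives $W_{01}=W_{10}$. Taking the determinant of the matrix $(W_{ab})$, we find
\begin{equation}\label{Wr}
W_{00}W_{11}=W_{01}^2-4\lambda^2\psi_0^4 .
\end{equation}

\begin{lemma}\label{edge}
At $E=E_+$ we have $W_{01}=0$ and $\psi_0\ne0$.
\end{lemma}
\begin{proof}
We first describe long transfer matrices at $E_+$. Choose continuous lifts $u^E<s^E<u^E+1$ on $(E_-,E_+)\times\Xi$. Correct the one-step lifts by an integer, independent of $E$, so that they preserve these sections. Let $F^E_n(\xi)$ denote the corrected product of $n$ steps starting at $\xi$. As $E\uparrow E_+$, the sections converge monotonically to invariant sections $u^*\le s^*$.

Fix $E'$ in the gap. By strict monotonicity and compactness, $s^{E'}-s^*\geq c>0$ on $\Xi$. For $E'<E<E_+$ we have
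$$s^*(\xi)\le F_n^{E_+}(\xi)^{-1}s^{E'}(\xi+n\theta)\le F_n^{E}(\xi)^{-1}s^{E'}(\xi+n\theta).$$
The right side tends to $s^E(\xi)$, because $u^E<s^{E'}<u^E+1$ uniformly. Letting $E\uparrow E_+$, we see that $F_n^{E_+}(\xi)^{-1}$ shrinks arcs of length at least $c$ to the point $s^*(\xi)$. So the transfer matrices over $[0,n)$ tend to infinity in norm, and after normalization every limit has rank one and kernel $s^*(\xi)$. The same argument with $u^{E'}$ shows that every normalized limit of the transfer matrices over $[-n,0)$ has range $u^*(\xi)$.

Now let $w_j$ be the tower word of the convergent $p_j/q_j$, for large $j$. It is a prefix of $\omega^{01}|_\N$ or $\omega^{10}|_\N$, according to the parity of $j$. It also occupies the sites $[-q_j,0)$, because for the pair with indices $j-1,j$ the point $p_j-q_j\theta$ lies in the interior of the base of the tower of $w_j$. Hence the normalized limits of $M(w_j)$ have range $u^*:=u^*(0^\pm)$ and kernel $s^*(0^-)$ or $s^*(0^+)$.

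If $W_{01}(E_+)\ne0$, both kernels differ from $u^*$. For large $j$, both $M(w_j)$ and $M(w_{j+1})$ then map a small cone around $u^*$ into itself and expand its vectors by a factor of at least $2$. All sequences of the hull are concatenations of these two words, so the transfer matrices are uniformly hyperbolic. This is impossible, as $E_+$ is in the spectrum. Hence $W_{01}(E_+)=0$.

Suppose that also $\psi_0=0$. Then $u^*$ is the line of $e_2$, and $W_{01}=D$, so $D(E_+)=0$. For a fixed admissible pair, $M(w)$ and $M(w')$ commute with each other, hence with all later $M(w_j)$ and with their normalized limits. So they fix the line of $e_2$. Transporting this line from the bases up the towers gives an invariant, locally constant line field on $\Xi$. It has no jump at the phase $0$. Along the orbit of $0$ a jump can only be created at the phases $0$ and $k\theta$. At both of them the field equals $e_2$, and $M_0e_2=M_1e_2$. So the field has no jumps and is constant. But $M_0e_2=-e_1$, a contradiction.
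\end{proof}

\begin{prop}\label{split}
If $k$ is open, then $\n$ occurs for all $\kappa\notin\Gamma$ in an open interval with endpoint $\{k\theta\}$.
\end{prop}
\begin{proof}
By \eqref{Wr} and Lemma~\ref{edge} there is an energy $E$ in the gap with $W_{00}W_{11}<0$. It is not an eigenvalue for $\omega^{00}$ or $\omega^{11}$, and so it is outside their spectra. Let $\Omega$ be the subshift consisting of the 1-cut hull and the orbits of these two sequences. As $\kappa\to\{k\theta\}$, every limit of sequences of the 2-cut model lies in $\Omega$. By (F2), $E$ therefore stays in a gap for all nearby $\kappa$.

For $\kappa\notin\Gamma$, Theorem~\ref{BEC} says that the coefficient of $\kappa$ in the label of this gap is the bulk flow $m_1$ of the flip at $\kappa$. Place the flip at the site $k$. Along the interpolation the Wronskian is affine in $t$. So $m_1=1$ if it changes sign, and $m_1=0$ otherwise. As $\kappa\downarrow\{k\theta\}$ the flip tends to $\omega^{11}\to\omega^{10}$, and as $\kappa\uparrow\{k\theta\}$ it tends to $\omega^{01}\to\omega^{00}$. Since
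$$(W_{11}W_{10})(W_{01}W_{00})=W_{01}^2\,W_{00}W_{11}<0,$$
we have $m_1=1$ on one side of $\{k\theta\}$ and $m_1=0$ on the other.

Take the side on which $m_1=n_2$. There the Lipschitz function $\kappa\mapsto\IDS(E;\theta,\kappa)$ has derivative $n_2$ outside $\Gamma$, by Lemma~\ref{stable}. It agrees with $\gamma_\n$ at $\{k\theta\}$, hence on the whole interval.
\end{proof}

\begin{theorem}[Generic range of the BEC]\label{generic}
Let $\theta$ be irrational and $\lambda>0$. For all $\kappa$ in a dense $G_\delta$ subset of $(0,1)$, the values of the IDS of \eqref{model} in its bounded gaps are exactly the elements of
$$\big(\Gamma\cup(\kappa+\Gamma)\big)\cap(0,1).$$
\end{theorem}
\begin{proof}
For $\kappa\notin\Gamma$ no other values are possible. For a label $\n$ let $I_\n$ be the open interval of those $\kappa\in(0,1)$ for which $0<\gamma_\n<1$. By Propositions~\ref{dense} and~\ref{split}, $\n$ occurs for all $\kappa\in I_\n$ outside $\Gamma$ and a nowhere dense set. There are countably many labels, so Baire's theorem concludes the proof.
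\end{proof}

\section{Missing secondary gaps}
In this section all labels have $n_2=1$.

\subsection{Overlapping bands}
A \emph{cell} is a segment $\{p/q\}\times[j/q,(j+1)/q]$ in the open unit square of parameters $(\theta,\kappa)$, with $p,q$ coprime and $j\in\Z$. Its endpoints describe the $q$-periodic sequences $v_j$ and $v_{j+1}$, where $v_j(n)=1$ if and only if $np\bmod q\in\{0,\dots,j-1\}$. Put
$$a(E)=q\,(\IDS-\gamma_\n)\big(E;\tfrac pq,\tfrac jq\big),\qquad b(E)=q\,(\gamma_\n-\IDS)\big(E;\tfrac pq,\tfrac{j+1}q\big).$$
Then $a$ and $-b$ are the translation numbers of the normalized lifts of the two periods. They are non-decreasing in $E$, and $a+b\le1$ by (F1).

\begin{definition}
A cell is \emph{overlapping} for $\n$ if $a(E)>0$ and $b(E)>0$ for some $E$.
\end{definition}

At such an energy $a,b\in(0,1)$. So $E$ lies inside both of the bands which a gap with label $\n$ would have to separate.

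\begin{lemma}\label{tocell}
Suppose that for some $k$, some admissible pair and some energy $E$ we have $A=\exp(\alpha X)$ and $B=\exp(-\beta X)$ with $\alpha,\beta>0$. Define $\theta_0\in(p/q,p'/q')$ by $\delta/\delta'=\alpha/\beta$, and suppose that the disc of radius $2/(q+q')$ around $(\theta_0,\{k\theta_0\})$ lies in the open unit square. Then this disc contains an overlapping cell for $\n$ with angle in $(p/q,p'/q')$.
\end{lemma}
\begin{proof}
The energy $E$ is degenerate for $\theta_0$. Suppose first that $\theta_0$ is irrational, and let $p_i/q_i<\theta_0$ be convergents, with tower words $w_i$. By Section~\ref{onecut}, $w_i$ is also the word read from the phase $-1/(2q_i)$ at the angle $p_i/q_i$, with window $[0,|w_i|_1/q_i)$. Changing its first letter to $1$ enlarges this window by $1/q_i$. We obtain the two periods of a cell, and these cells converge to $(\theta_0,\{k\theta_0\})$. By Lemma~\ref{average}, at the energies $E+t/(\rho q_i)$ the normalized lifts of the two periods converge to $R_t$ and $R_tUT^{-1}$. For small $t>0$ their translation numbers are positive and negative, respectively. So the cells are overlapping for large $i$.

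If $\theta_0$ is rational, then after finitely many Farey steps it is the mediant, and $\delta=\delta'$. The period $ww'$ then has normalized lift $BA=\id$. Changing its first letter gives the lift $UT^{-1}$. At a slightly higher energy the first translation number is positive and the second is still negative. The denominator of $\theta_0$ is at least the original $q+q'$, so the cell lies in the disc.
\end{proof}

\begin{prop}\label{cells}
\begin{enumerate}
\item Every neighbourhood of a cell contains an overlapping cell for some label.
\item Given a line, every neighbourhood of an overlapping cell for $\n$ contains an overlapping cell for $\n$ which does not meet this line.
\end{enumerate}
\end{prop}
\begin{proof}
Let the cell be given by $p/q$ and $j$. Choose $1\le d<q$ with $dp\equiv j+1\pmod q$. Take $p'/q'$ with $p'q-pq'=1$ and $q'\to\infty$, and put $k=q'+d$. The pair is admissible and $kp\equiv j\pmod q$. For $\theta\in(p/q,p'/q')$ we thus have
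\begin{equation}\label{position}
\{k\theta\}=(j+k\delta)/q ,\qquad 0<\delta<1/q' .
\end{equation}
So $(\theta,\{k\theta\})$ is within $O(1/q')$ of the cell. Letting $\theta\downarrow p/q$, we read off
$$Y=v_{j+1}|_{[1,k)},\qquad w'=v_{j+1}|_{[0,q')}.$$
The word $w$ is the period of $v_j$ which has ones where $np\bmod q\in\{1,\dots,j\}$. For large $q'$, the polynomial $D$ has a zero in any given interval inside a band of $v_{j+1}$. At such a zero $M(w)$ and $M(w')$ commute. In both parts we verify the hypothesis of Lemma~\ref{tocell} at a suitable zero $E$.

(1) The bottom of the spectrum of $v_{j+1}$ lies strictly below that of $v_j$, since ground states do not vanish. Choose $E$ in the lowest band of $v_{j+1}$ and below the spectrum of $v_j$. Then $M(w)$ is hyperbolic. Let $\psi$ be the growing Floquet solution of the periodic sequence with period $w$.

This sequence is invariant under $n\mapsto d-n$, so $\tilde\psi(n)=\psi(d-n)$ is the decaying solution. Below the spectrum both solutions alternate in sign. Their Wronskian is constant, so $|\psi/\tilde\psi|$ is strictly increasing. Comparing the sites $0$ and $d$ gives $|\psi(d)|>|\psi(0)|$.

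By commutativity, $(\psi(0),\psi(-1))^t$ is an eigenvector of $M(w')$, say with eigenvalue $\Lambda$. By \eqref{words}, $w'$ followed by the first $d$ letters of $w$ is $1Y$. Lemma~\ref{comm} therefore gives $\Lambda\psi(d)=\pm\psi(0)$, so $|\Lambda|<1$. Thus $M(w')$ contracts the line which $M(w)$ expands. In other words $M(w)=\pm\exp(\alpha X)$ and $M(w')=\pm\exp(-\beta X)$, with $X$ hyperbolic and $\alpha,\beta>0$. Since $p'q-pq'=1$, we can choose $N,n_1$ such that both $A$ and $B$ have fixed points. Then Lemma~\ref{tocell} applies.

(2) Let $a(E_*),b(E_*)>0$, and choose zeros $E\to E_*$ as $q'\to\infty$. Now $A$ is elliptic. The one-parameter group through $A$ contains $T$, and it contains $B$. Parametrize it by translation number. Since $w'$ consists of $q'/q+O(1)$ periods of $v_{j+1}$, the hypothesis holds with
$$\alpha=a(E),\qquad\beta=b(E)\,q'/q+O(1).$$
Then $\delta=\alpha/(\alpha q'+\beta q)$. By \eqref{position}, the cells provided by Lemma~\ref{tocell} converge to the point
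$$\Big(\frac pq,\ \frac1q\Big(j+\frac{a(E_*)}{a(E_*)+b(E_*)}\Big)\Big).$$
Inside the bands $a$ increases and $b$ decreases strictly, so this point moves with $E_*$. We can choose it off the given line, unless that line is $\theta=p/q$. In this last case the new cells avoid the line anyway.
\end{proof}

\subsection{The limit of the approximants}
\begin{theorem}[Missing labels]\label{missing}
Let $\lambda>0$. There is a dense set of $(\theta,\kappa)\in(0,1)^2$, with $1,\theta,\kappa$ rationally independent, for which some element of $(\kappa+\Gamma)\cap(0,1)$ is not the IDS of \eqref{model} in any gap.
\end{theorem}
\begin{proof}
Every non-empty open set $O_0$ in the square contains a cell. By Proposition~\ref{cells}(1) it contains an overlapping cell for some label $\n$. Enumerate the lines with rational coefficients. By Proposition~\ref{cells}(2) we find open sets $O_i$ with $\overline{O_i}\subset O_{i-1}$, such that $\overline{O_i}$ avoids the $i$-th line and $O_i$ contains an overlapping cell for $\n$. The denominators of these cells tend to infinity, so we can arrange that the $O_i$ shrink to a point $(\theta,\kappa)$. Then $1,\theta,\kappa$ are rationally independent.

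On an overlapping cell, $Nq+n_1p+j$ is the integer part of a number in $(0,q)$, so $0\le\gamma_\n\le1$ there. Hence $0<\gamma_\n(\theta,\kappa)<1$.

Suppose that $\n$ occurs, at an energy $E'$. By Lemma~\ref{stable}, $a(E')=b(E')=0$ for all cells close to $(\theta,\kappa)$. Some of these cells are overlapping, say at $E$. Then $a(E)>0$ forces $E>E'$, while $b(E)>0$ forces $E<E'$. This is a contradiction.
\end{proof}

\begin{example}\label{explicit}
Let $\lambda=1$, $\kappa=\frac12$ and $\theta=(\sqrt{15}-3)/6$, so that $2\theta=[0;3,2,3,2,\dots]$. This is a 2-cut model, and the label $(0,0,1)$ does not occur.

Indeed, at $E=0$ put $M=M_1$ and $J=\operatorname{diag}(1,-1)$. Then $M^3=-1$, $J^2=1$ and $M_0=-JMJ$. Up to signs and factors $J$ at the ends, the transfer matrices are the products along the cutting sequence which has one $M$ for each site and one $J$ whenever $\lfloor2n\theta\rfloor$ increases. This sequence contains the standard words $s_{-1}=J$, $s_0=M$, $s_i=s_{i-1}^{a_i}s_{i-2}$, where $a_1,a_2,\ldots=3,2,3,2,\dots$. Their products are alternately $\pm J$ and $\pm M$. So uniform hyperbolicity fails, and $0$ is in the spectrum. Finally, a shift of the phase by $\frac12$ reverses the sign of the potential, so $\IDS(-E)=1-\IDS(E)$. A gap with IDS $\frac12$ would therefore contain $0$.
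\end{example}

\section{Conclusion}
For a chain obtained by cutting an irrational rotation, the spectral flows caused by flips and by moving the edge determine the topological phase completely, in primary and secondary gaps alike. For the 2-cut Kohmoto model the bound $n_2\in\{0,1\}$ is generically the only constraint on these flows. Unlike in the Sturmian case, there are dense exceptions at every coupling. We have not determined the Lebesgue measure of the exceptional set. We expect it to be zero, but our arguments give no lower bound on the length of the intervals in Proposition~\ref{split}.

\end{document}
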